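\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\NN}{\mathcal N}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title{A sharp Berry--Esseen theorem for projections\\ of the cube in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The volume of the projection of $[-1,1]^N$ onto a Haar-distributed
$n$-dimensional subspace is shown to be asymptotically normal, uniformly
over $1\le n\le N-1$. For every such $n$, the total variation and
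Kolmogorov distances from the standardized volume to the normal law both
lie between two absolute constants times $N^{-1/2}$. We also compute the
variance.
\end{abstract}

\section{Main result}

Let $1\le n\le N-1$ and let $E$ be a random element of the Grassmannian
$G_{N,n}$, distributed according to the Haar probability measure. Write
$P_E$ for the orthogonal projection onto $E$ and $B_\infty^N=[-1,1]^N$. We
study the $n$-dimensional volume of the projected cube and its
standardization,
\[
 Z_{N,n}=|P_EB_\infty^N|,\qquad
 F_{N,n}=\frac{Z_{N,n}-\EE Z_{N,n}}{\sqrt{\var Z_{N,n}}}.
\]
Paouris, Pivovarov and Zinn \cite{PPZ} proved that, for fixed $n$,
$F_{N,n}$ converges in distribution to a standard Gaussian variable $\NN$
as $N\to\infty$. We remove the restriction on $n$ and determine the order
of the error. Put
\[
 d_{TV}(F,\NN)=\sup_{B\text{ Borel}}|\PP(F\in B)-\PP(\NN\in B)|,
\]
let $d_K$ be the same supremum over half-lines, and set
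\begin{equation}\label{eq:s}
 s_k=2k\,\frac{\Gamma(\frac k2+1)^2}{\Gamma(\frac{k+1}2)^2}-k^2-\frac k2 .
\end{equation}
These numbers are positive, $s_1=(\pi-3)/2$, and $s_k\to1/8$.

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that, for all $N\ge2$ and all
$1\le n\le N-1$,
\begin{equation}\label{eq:main}
 \frac c{\sqrt N}\le d_K(F_{N,n},\NN)\le d_{TV}(F_{N,n},\NN)\le\frac C{\sqrt N}
\end{equation}
and
\begin{equation}\label{eq:mainvar}
 \left|\frac{\var Z_{N,n}}{(\EE Z_{N,n})^2}-\frac{s_{\min(n,N-n)}}N\right|
 \le\frac C{N^2}.
\end{equation}
\end{theorem}

In particular, the central limit theorem holds along every sequence
$n=n(N)$. Exact formulas for the first two moments are given in
Proposition \ref{prop:exact}.

The proof in \cite{PPZ} writes $Z_{N,n}=|GB_\infty^N|/\det(GG^*)^{1/2}$,
where $G$ is an $n\times N$ Gaussian matrix, and applies the theory of
U-statistics of the fixed order $n$. When $n$ grows, a further difficulty
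appears. For $n\le N/2$, the numerator and the denominator have relative
standard deviation of order $\sqrt{n/N}$, while by \eqref{eq:mainvar} that
of the quotient is of order $1/\sqrt N$. So the leading fluctuations cancel.

We use the Gaussian representation only to compute moments, in particular
the Dirichlet energy of $Z_{N,n}$ as a function on the rotation group. The
energy has a closed form. It shows that $Z_{N,n}/\EE Z_{N,n}-1$ is close in
Sobolev norm to a sum $\sum_ih(|P_Ee_i|^2)$ with an explicit function $h$.
This sum is an analogue, for dependent variables, of the projections of
Hoeffding and H\'ajek \cite{Hajek}. The upper bound in \eqref{eq:main} then
follows from Stein's method, in the differential form developed by Meckes
\cite{Meckes} and by Nourdin and Peccati \cite{NP}. For the lower bound we
compute the skewness term and show that it stays away from zero.

The closest earlier work, besides \cite{PPZ}, is that of Prochno, Th\"ale
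and Tuchel \cite{PTT}. For fixed $n$ they prove central limit theorems and
deviation principles for projections and sections of $\ell_p^N$-balls, and
they identify the limiting variance for the cube. The constant $s_n$ agrees
with theirs. The case $n=1$, where the volume is a smooth function of two
sample means, is also treated in \cite{KLZ,KPT}. Adamczak, Pivovarov and
Simanjuntak \cite{APS} prove central limit theorems for sections of fixed
codimension. Subspaces of growing dimension are considered in
\cite{AGPT,JP}, but for the length of the projection of a random point. We
know of no earlier central limit theorem for $Z_{N,n}$ in which both $n$
and $N-n$ tend to infinity.

\section{Preliminaries}\label{sec:prelim}

Throughout,
\[
 m=N-n,\qquad p=n/N,\qquad q=m/N .
\]
The constants $c,C$ and those implied by $O(\cdot)$ are absolute, and $C_r$
depends only on $r$. We write $|x|$ for the Euclidean norm, $\|\cdot\|_r$
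for the $L^r$ norm of a random variable or vector, and
$(x)_k=x(x+1)\cdots(x+k-1)$.

\subsection{Moments of chi variables}

Let $\chi_k$ be the length of a standard Gaussian vector in $\R^k$ and
$\mu_k=\EE\chi_k=\sqrt2\,\Gamma(\frac{k+1}2)/\Gamma(\frac k2)$. Then
$\mu_k\mu_{k+1}=k$ and $\EE\chi_k^3=(k+1)\mu_k$. For $k\ge1$ define
\[
 y_k=\frac k{\mu_k^2},\qquad a_k=\frac1{y_1\cdots y_k},\qquad
 b_k=k(y_k-1),\qquad \tau_k=\frac k4-2(k+1)s_k,
\]
and put $a_0=1$, $b_0=0$. We have $b_k>0$ for $k\geq1$, and
\[
 s_k=k\bigl(b_k-\tfrac12\bigr)=\var\bigl(k\chi_k/\mu_k-\chi_k^2/2\bigr)>0 .
\]
Stirling's series gives
$y_k=1+\frac1{2k}+\frac1{8k^2}-\frac1{16k^3}+O(k^{-4})$. Hence
\begin{equation}\label{eq:stirling}
 b_k=\tfrac12+\tfrac1{8k}+O(k^{-2}),\qquad s_k=\tfrac18+O(k^{-1}),\qquad
 \tau_k=-\tfrac18+O(k^{-1}).
\end{equation}
In particular $c\le s_k\le C$ for all $k$.

\begin{lemma}\label{lem:kappa}
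The numbers $\kappa_k=\tau_k+3(1-1/k)s_k^2$ satisfy
$\inf_{k\ge1}|\kappa_k|>0$.
\end{lemma}

\begin{proof}
The first term in \eqref{eq:s} is a nonzero rational multiple of $\pi$ or
of $1/\pi$, so $s_k$ is transcendental. Since $\kappa_k$ is a nonconstant
polynomial in $s_k$ with rational coefficients, it is not zero. By
\eqref{eq:stirling}, $\kappa_k\to-5/64$.
\end{proof}

\subsection{Minors of a random subspace}

For $I\subset\{1,\dots,N\}$ with $|I|=n$, let $d_I(E)$ be the absolute
value of the minor with rows $I$ of an $N\times n$ matrix whose columns are
an orthonormal basis of $E$. The volume formula for zonotopes and the
identity for complementary minors of an orthogonal matrix give (see
\cite{McMullen})
\begin{equation}\label{eq:zonotope}
 |P_EB_\infty^N|=2^n\sum_{|I|=n}d_I(E),\qquad d_I(E)=d_{I^c}(E^\perp).
\end{equation}
Thus $2^{-n}Z_{N,n}$ and $2^{-m}Z_{N,m}$ have the same law.

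Let $P_{ij}=\ip{P_Ee_i}{e_j}$ and $t_i=P_{ii}$. Each $t_i$ has the law
$\mathrm{Beta}(\frac n2,\frac m2)$. Put $E'=E\cap e_1^\perp$ and write
\[
 P_Ee_1/\sqrt{t_1}=\sqrt{t_1}\,e_1+\sqrt{1-t_1}\,\theta ,
\]
where $\theta$ is a unit vector orthogonal to $e_1$ and to $E'$. The
orthogonal group of $e_1^\perp$ preserves $t_1$ and acts transitively on
the pairs $(E',\theta)$. Therefore $(E',\theta)$ is independent of $t_1$,
the subspace $E'$ is uniform in $G_{N-1,n-1}$, and, given $E'$, the vector
$\theta$ is uniform on the sphere of the $m$-dimensional space
$e_1^\perp\cap E'^\perp$. Moreover,
\begin{equation}\label{eq:peel}
 \begin{gathered}
 P_{12}=\sqrt{t_1(1-t_1)}\,\theta_2,\qquad
 t_2=|P_{E'}e_2|^2+(1-t_1)\theta_2^2,\\
 d_I(E)=\sqrt{t_1}\,d_{I\setminus\{1\}}(E')\quad\text{if }1\in I .
 \end{gathered}
\end{equation}

Let $\PP^I$ be the probability with density $d_I/\EE d_I$ with respect to
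$\PP$, and let $\EE^I$ be its expectation. Define
\[
 A_1(t)=\frac{\mu_N}{\mu_n}\sqrt t,\qquad A_0(t)=\frac{\mu_N}{\mu_m}\sqrt{1-t}.
\]
With $\eps=\mathbf 1_{\{1\in I\}}$ we have
\begin{equation}\label{eq:onepoint}
 \EE[d_I\mid t_1]=A_\eps(t_1)\,\EE d_I .
\end{equation}
For $\eps=1$ this follows from \eqref{eq:peel}, and for $\eps=0$ by passing
to $E^\perp$ and $I^c$. So under $\PP^I$ the law of $t_1$ is
$\mathrm{Beta}(\frac{n+\eps}2,\frac{m+1-\eps}2)$. Let $J_k^\eps$, $k\ge0$,
be the orthonormal polynomials of this law, and $J_k$ those of
$\mathrm{Beta}(\frac n2,\frac m2)$, all with positive leading coefficients.

The next lemma gives an expansion of Lancaster type \cite{Lancaster} for
$(t_1,t_2)$. It is needed only for the lower bound in \eqref{eq:main}.

\begin{lemma}\label{lem:lancaster}
Let $N\geq 3$, $\eps=\mathbf 1_{\{1\in I\}}$ and
$\delta=\mathbf 1_{\{2\in I\}}$. Then
$\EE^IJ_k^\eps(t_1)J_l^\delta(t_2)$ vanishes for $k\ne l$, and for $k=l$ it
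equals
\[
 \rho_k^{\eps\delta}=(-1)^k\frac{(\frac12)_k}{(\frac N2)_k}\,
 \gamma_k^{|\eps-\delta|},\qquad\text{where}\quad
 \gamma_k=\left(\frac{(\frac{n+1}2)_k(\frac{m+1}2)_k}
 {(\frac n2)_k(\frac m2)_k}\right)^{1/2}.
\]
The sequence $|\rho_k^{\eps\delta}|$ is nonincreasing. Likewise,
$\EE J_k(t_1)J_l(t_2)$ vanishes for $k\neq l$ and equals
$(-1)^k(\frac12)_k/(\frac{N-1}2)_k$ for $k=l$.
\end{lemma}

\begin{proof}
Suppose first that $\eps=1$. By \eqref{eq:peel}, under $\PP^I$ the pair
$(E',\theta)$ is still independent of $t_1$. The law of $E'$ is weighted by
$d_{I\setminus\{1\}}$, and the law of $\theta$ given $E'$ is unchanged.
Hence $B=1-|P_{E'}e_2|^2$ has the law
$\mathrm{Beta}(\frac{m+1-\delta}2,\frac{n-1+\delta}2)$, with $B=1$ if
$n=1$. Also $\EE^I[\theta_2^{2k}\mid E']=B^k(\frac12)_k/(\frac m2)_k$. It
follows that $\EE^I[t_2^k\mid t_1]$ is a polynomial of degree $k$ with
leading coefficient
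\[
 (-1)^k\EE^I\theta_2^{2k}=(-1)^k\frac{(\frac12)_k}{(\frac N2)_k}\cdot
 \frac{(\frac{m+1-\delta}2)_k}{(\frac m2)_k}.
\]
If $\eps=0$, passing to $E^\perp$ and $I^c$ gives the same conclusion with
the last fraction replaced by $(\frac{n+\delta}2)_k/(\frac n2)_k$. The
indices $1$ and $2$ may also be exchanged.

Both conditional expectations thus preserve degrees of polynomials, which
gives orthogonality for $k\ne l$. Consequently
$\EE^I[J_k^\delta(t_2)\mid t_1]=\rho J_k^\eps(t_1)$ and
$\EE^I[J_k^\eps(t_1)\mid t_2]=\rho J_k^\delta(t_2)$, with the same $\rho$.
Comparing top-degree terms, $\rho$ has sign $(-1)^k$, and $\rho^2$ is the
product of the leading coefficients of $\EE^I[t_2^k\mid t_1]$ and
$\EE^I[t_1^k\mid t_2]$. This gives the formula. Monotonicity holds because
these coefficients are, up to sign, moments of variables in $[0,1]$. Under
$\PP$ the argument is the same, with
$\EE\theta_2^{2k}=(\frac12)_k/(\frac{N-1}2)_k$.
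\end{proof}

\section{Analysis on the rotation group}\label{sec:group}

In this section $N\ge5$ and $U$ is Haar distributed on $SO(N)$. For $i<j$,
let $\partial_{ij}f(U)$ be the derivative of $f$ under left multiplication
of $U$ by rotations of the $(e_i,e_j)$-plane, at angle zero. Set
\[
 \nabla f=(\partial_{ij}f)_{i<j},\qquad L=\sum_{i<j}\partial_{ij}^2 .
\]
Then $L$ is the Laplacian of a bi-invariant metric with Ricci curvature
$(N-2)/2$, and $\EE[g\,(-L)f]=\EE\ip{\nabla f}{\nabla g}$. We use three
standard consequences of the curvature bound \cite[Chapters 3--5]{BGL}. For
Lipschitz $f$ with $\EE f=0$ and $2\le r<\infty$,
\begin{align}
 \EE f^2&\le CN^{-1}\,\EE|\nabla f|^2,\label{eq:poincare}\\
 \|f\|_r&\le C_rN^{-1/2}\|\nabla f\|_\infty,\label{eq:conc}\\
 \|\nabla(-L)^{-1}f\|_r&\le CN^{-1}\|\nabla f\|_r.\label{eq:riesz}
\end{align}
The last one follows by integrating
$|\nabla e^{uL}f|\le e^{-(N-2)u/2}e^{uL}|\nabla f|$ over $u>0$. This also
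shows that $(-L)^{-1}f$ is Lipschitz.

\subsection{Stein's method}

The following is the usual integration by parts bound
(cf.\ \cite{Meckes,NP}), with an error term.

\begin{lemma}\label{lem:stein}
If $F$ and $T$ are Lipschitz functions on $SO(N)$ and $\EE T=0$, then
\[
 d_{TV}(F,\NN)\le2\,\EE\bigl|1-\ip{\nabla(-L)^{-1}T}{\nabla F}\bigr|
 +2\,\EE|F-T|.
\]
\end{lemma}

\begin{proof}
By regularity of Borel measures it suffices to bound $\EE g(F)-\EE g(\NN)$
for continuous $g:\R\to[0,1]$. The equation $f'(x)-xf(x)=g(x)-\EE g(\NN)$
has a $C^1$ solution with $|f|,|f'|\le2$ \cite[\S3.3]{NP}. Now use
\[
 \EE[Ff(F)]=\EE\bigl[f'(F)\ip{\nabla(-L)^{-1}T}{\nabla F}\bigr]
 +\EE[(F-T)f(F)].\qedhere
\]
\end{proof}

\subsection{Functions of few rows}

For $A\subset\{1,\dots,N\}$, call a function on $SO(N)$ \emph{$A$-local} if
it is invariant under left multiplication by every rotation that fixes all
$e_i$, $i\in A$. The next lemma is a variance form of the Brascamp--Lieb
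inequalities of \cite{CLL,BCLM}, and rests on the same decomposition of
$L$.

\begin{lemma}\label{lem:BL}
Let $Y_1,\dots,Y_M\in L^2$, where $Y_\nu$ is $A_\nu$-local. If every pair
$\{i,j\}$ meets $A_\nu$ for at most $D$ indices $\nu$, then
$\var\sum_\nu Y_\nu\le D\sum_\nu\var Y_\nu$.
\end{lemma}

\begin{proof}
Since $L$ commutes with translations, $f_\nu=(-L)^{-1/2}(Y_\nu-\EE Y_\nu)$
is $A_\nu$-local. So $\partial_{ij}f_\nu=0$ unless $\{i,j\}$ meets $A_\nu$,
and
\[
 \var\sum_\nu Y_\nu=\sum_{i<j}\EE\Bigl(\sum_\nu\partial_{ij}f_\nu\Bigr)^2
 \le D\sum_\nu\EE|\nabla f_\nu|^2=D\sum_\nu\var Y_\nu.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:rows}
Let $f$ be an even Lipschitz function on $S^{N-1}$, orthogonal to all
polynomials of degree at most $2$, and put $f_i=f(U^*e_i)$. Then
\begin{itemize}
\item[(1)] $\|\EE[f_2\mid U^*e_1]\|_2\le CN^{-2}\|f_1\|_2$ and
$|\EE\ip{\nabla f_1}{\nabla f_2}|\le CN^{-2}\,\EE|\nabla f_1|^2$;
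\item[(2)] $|\EE[Yf_3]|\le CN^{-3/2}\|Y\|_2\|f_1\|_2$ for every
$\{1,2\}$-local $Y\in L^2$.
\end{itemize}
\end{lemma}

\begin{proof}
Expand $f=\sum_lf^{(l)}$ in spherical harmonics, where $l=4,6,\dots$. For
unit vectors $\xi,\xi'$, the function $f^{(l)}(U^*\xi)$ is an eigenfunction
of $-L$ with eigenvalue $l(l+N-2)$. The Funk--Hecke and Laplace formulas
\cite{Muller} give
\[
 \begin{gathered}
 \EE[f^{(l)}(U^*\xi')\mid U^*\xi]=Q_l(\ip\xi{\xi'})f^{(l)}(U^*\xi),\\
 Q_l(x)=\EE\bigl(x+\mathrm i\sqrt{1-x^2}\,\eta\bigr)^l,
 \end{gathered}
\]
where $\eta$ is a coordinate of a uniform point of $S^{N-2}$. Since
$|Q_l(0)|\le\EE\eta^4\le CN^{-2}$, part (1) follows.

In (2) we may replace $f_3$ by the average $\bar f$ of $f(U^*\xi)$ over the
unit vectors $\xi$ orthogonal to $e_1$ and $e_2$. We have
$\EE\bar f^2=\sum_l\|f^{(l)}\|_2^2\,\EE Q_l(x)$, where $x$ is a coordinate
of a uniform point of $S^{N-3}$, independent of $\eta$. For $l\ge6$,
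$|\EE Q_l(x)|\le\EE(x^2+\eta^2)^3=O(N^{-3})$. For $l=4$,
\[
 \EE Q_4(x)=\EE x^4-6\,\EE x^2\,\EE\eta^2+\EE\eta^4+O(N^{-3})
 =\frac{3-6+3}{N^2}+O(N^{-3}).
\]
Hence $\EE\bar f^2\le CN^{-3}\EE f_1^2$, and (2) follows from the
Cauchy--Schwarz inequality.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Take for $E$ the span of the first $n$ columns of $U$. Then $Z=Z_{N,n}$ is
a Lipschitz function on $SO(N)$. We start with three identities, valid for
all $1\le n\le N-1$.

\begin{proposition}\label{prop:exact}
Let $w_k=\binom nk\binom mk$. Then $(\EE Z)^2=4^n\binom Nn a_na_m/a_N$ and
\[
 \EE Z^2=4^n\sum_{k\ge0}w_ka_k,\qquad
 \EE|\nabla Z|^2=4^n\sum_{k\ge0}w_ka_kb_k .
\]
In particular, $Z$ is not constant.
\end{proposition}

\begin{proof}
We use the Gaussian representation of \cite[Proposition 4.1]{PPZ}. Let $G$
be an $n\times N$ standard Gaussian matrix with columns $g_i$ and row space
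$E$, and let $G_I$ be its submatrix with columns $I$. Then
\[
 X:=2^n\sum_{|I|=n}|\det G_I|=YZ(E),\qquad Y=\det(GG^*)^{1/2}.
\]
Here $Y$ is independent of $E$ and is distributed as a product of
independent variables $\chi_{m+1},\dots,\chi_N$. Thus $\EE Y^2=N!/m!$. The
formula for $\EE Z=\EE X/\EE Y$ follows from
$\EE|\det G_I|=\mu_1\cdots\mu_n$ and $(\mu_1\cdots\mu_k)^2=k!\,a_k$.

If $|I\setminus J|=k$, orthogonalizing the $n-k$ common columns first gives
\[
 \EE|\det G_I\det G_J|=\frac{n!}{k!}(\mu_1\cdots\mu_k)^2=n!\,a_k .
\]
There are $\binom Nnw_k$ such ordered pairs. This yields the formula for
$\EE Z^2=\EE X^2/\EE Y^2$.

Rotating $E$ in the $(e_1,e_2)$-plane amounts to rotating the pair
$(g_1,g_2)$. This changes neither $Y$ nor the minors that contain both or
neither of $g_1,g_2$. For $K\subset\{3,\dots,N\}$ with $|K|=n-1$, define
$v_K\in\R^n$ by $\ip x{v_K}=\det[x\ G_K]$. Almost surely,
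\[
 \begin{gathered}
 Y\,\partial_{12}Z=\pm2^n\sum_KD_K,\\
 D_K=\ip{g_2}{v_K}\sgn\ip{g_1}{v_K}-\ip{g_1}{v_K}\sgn\ip{g_2}{v_K}.
 \end{gathered}
\]
Standard Gaussians $x,x'$ with correlation $\rho$ satisfy
$\EE\sgn(xx')=\frac2\pi\arcsin\rho$ and
$\EE[x'\sgn x]=\sqrt{2/\pi}\,\rho$. So, if $\rho$ is the cosine of the
angle between $v_K$ and $v_{K'}$,
\[
 \EE[D_KD_{K'}\mid g_3,\dots,g_N]
 =\frac4\pi|v_K||v_{K'}|\,\rho(\arcsin\rho-\rho).
\]

Suppose that $|K\setminus K'|=k-1$, and condition on the $n-k$ common
columns. Then $v_K$ and $v_{K'}$ span independent uniform lines in a
$k$-dimensional space, and these lines are independent of the lengths. Thus
$|\rho|$ is independent of the lengths and has the law of the absolute
value of a coordinate on $S^{k-1}$. As above,
\[
 \EE|v_K||v_{K'}|=\frac{n!}{k!}(\mu_2\cdots\mu_k)^2=\frac\pi2\,n!\,a_k .
\]
We have $\EE\rho^2=1/k$. For $k\ge2$, integration by parts gives
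\[
 \EE[\rho\arcsin\rho]
 =\frac{\int_0^{\pi/2}\cos^{k-1}u\,du}{(k-1)\int_0^{\pi/2}\cos^{k-2}u\,du}
 =\frac{\mu_{k-1}}{(k-1)\mu_k}=\frac{y_k}k ,
\]
and the value $y_k/k$ is also correct for $k=1$. Hence
$\EE D_KD_{K'}=2\,n!\,a_kb_k/k^2$. The number of such ordered pairs
$(K,K')$ is
\[
 \binom{N-2}{n-1}\binom{n-1}{k-1}\binom{m-1}{k-1}
 =\binom Nn\frac{k^2w_k}{N(N-1)} .
\]
To finish, sum over $k$, divide by $\EE Y^2$, and use
$\EE|\nabla Z|^2=\binom N2\EE(\partial_{12}Z)^2$.
\end{proof}

The variable $F_{N,n}$ is bounded, so $d_K(F_{N,n},\NN)>0$. Any finite set
of pairs $(N,n)$ can therefore be absorbed into the constants of Theorem
\ref{thm:main}. In view of this and \eqref{eq:zonotope}, \emph{we assume
from now on that $n\le m$ and that $N$ exceeds a large absolute constant}.
Put
\[
 W=Z/\EE Z,\qquad\sigma^2=\var W .
\]

\begin{corollary}\label{cor:energy}
$\EE|\nabla W|^2=b_n+O(N^{-1})$.
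\end{corollary}

\begin{proof}
Let $(\pi_k)_{0\le k\le n}$ be the probability vector proportional to
$(w_ka_k)$. Then $\EE|\nabla W|^2=(1+\sigma^2)\sum_k\pi_kb_k$. As the $b_k$
are bounded, \eqref{eq:poincare} gives $\sigma^2=O(N^{-1})$.

Put $x_k=\frac{n-k}{k+1}$ and $z_k=\frac{m-k}{k+1}\ge x_k$. For $k<n$ we
have $\pi_kx_kz_k=y_{k+1}\pi_{k+1}$ and
\[
 \frac{m+1}n\,x_k\le(1+z_k)x_k\le1+2x_kz_k .
\]
Hence $\sum_k\pi_kx_k\le Cn/N$. By \eqref{eq:stirling},
$|b_k-b_n|\le C\sum_{j=k}^{n-1}(j+1)^{-2}\le Cx_k/n$. Therefore
$\sum_k\pi_k|b_k-b_n|\le C/N$.
\end{proof}

Next we construct an additive approximation to $W$. Let
\[
 h=pA_1+qA_0-1,\qquad h_i=h(t_i),\qquad H=\sum_{i=1}^Nh_i,\qquad R=W-1-H .
\]
Averaging \eqref{eq:onepoint} over $I$ gives
\begin{equation}\label{eq:hajek}
 \EE[W-1\mid t_i]=h_i .
\end{equation}
Since $\sum_it_i=n$, symmetry shows that $\EE[(W-1)t_1]=0$. Thus
$\EE h_1=\EE[t_1h_1]=0$. Now $h_i=f(U^*e_i)$, where
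$f(\xi)=h(\xi_1^2+\dots+\xi_n^2)$. On the sphere, the average of a
polynomial of degree at most $2$ over $O(n)\times O(m)$ is an affine
function of $\xi_1^2+\dots+\xi_n^2$. So Lemma \ref{lem:rows} applies to the
$h_i$.

We record two more facts. First,
$\partial_{ij}t_i=-\partial_{ij}t_j=\pm2P_{ij}$, and $\partial_{ij}t_k=0$
for other $k$. Hence
\begin{equation}\label{eq:gradt}
 |\nabla t_i|^2=4t_i(1-t_i),\qquad
 \ip{\nabla t_i}{\nabla t_j}=-4P_{ij}^2\quad(i\ne j).
\end{equation}
Second, conditioning on $t_i$ is averaging over a compact group of
isometries of $SO(N)$: left multiplication by rotations fixing $e_i$, and
right multiplication by rotations preserving the span of $e_1,\dots,e_n$.
So it commutes with $L$ and is an orthogonal projection for the form
$\EE\ip{\nabla f}{\nabla g}$.

\begin{proposition}\label{prop:h}
The function $h_1$ has the following properties.
\begin{itemize}
\item[(1)] $N^2\,\EE h_1^2=s_n+O(N^{-1})$ and
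$N^3\,\EE h_1^3=\tau_n+O(N^{-1})$.
\item[(2)] $N\,\EE|\nabla h_1|^2=b_n+O(N^{-1})$.
\item[(3)] $\|h_1\|_r\le C_rN^{-1}$ and $\|\nabla h_1\|_r\le C_rN^{-1/2}$
for $2\le r<\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
From $\EE\,t_1^{j/2}(1-t_1)^{k/2}=\EE\chi_n^j\,\EE\chi_m^k/\EE\chi_N^{j+k}$
we obtain, omitting the argument $t_1$,
\[
 \begin{gathered}
 \EE A_1^2=\frac{y_n}{y_N},\qquad \EE A_0A_1=\frac1{y_N},\\
 \EE A_1^2A_0=\frac{Ny_n}{(N+1)y_N},\qquad
 \EE A_1^3=\frac{n+1}n\,\EE A_1^2A_0 .
 \end{gathered}
\]
The same holds with $(A_1,n)$ and $(A_0,m)$ exchanged. Therefore
\begin{align*}
 N^2y_N\,\EE(1+h_1)^2&=n^2y_n+m^2y_m+2nm,\\
 N^2(N+1)y_N\,\EE(1+h_1)^3&=n^2y_n(N+1+2m)+m^2y_m(N+1+2n).
\end{align*}
Substituting $k^2y_k=k^2+k/2+s_k$ gives
\[
 \EE h_1^2=\frac{s_n+s_m-s_N}{N^2y_N},\qquad
 \EE h_1^3=\frac{\tau_n+\tau_m-\tau_N}{N^2(N+1)y_N}.
\]
Since $m\ge N/2$, part (1) follows from \eqref{eq:stirling}.

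Write $t_1=\sin^2\vartheta$ with $\vartheta\in[0,\pi/2]$. The function
$\vartheta$ is Lipschitz on $SO(N)$, and $|\nabla\vartheta|=1$ almost
everywhere by \eqref{eq:gradt}. For some constant $\vartheta_0\in[0,\pi/2]$,
\[
 1+h_1=\varrho\cos(\vartheta-\vartheta_0),\qquad
 \varrho^2=\frac{py_n+qy_m}{y_N}=1+\frac{b_n+b_m-b_N}{Ny_N}.
\]
Hence $|\nabla h_1|^2=\varrho^2-(1+h_1)^2$ and
$\EE|\nabla h_1|^2=\varrho^2-1-\EE h_1^2$, which proves (2).

Finally, $\EE[1-\cos(\vartheta-\vartheta_0)]=1-1/\varrho=O(N^{-1})$, so
$\EE(\vartheta-\vartheta_0)^2=O(N^{-1})$. By \eqref{eq:conc},
$\|\vartheta-\vartheta_0\|_r\le C_rN^{-1/2}$. Part (3) follows from
$|h_1|\le|\varrho-1|+\varrho(\vartheta-\vartheta_0)^2$ and
$|\nabla h_1|\le\varrho|\vartheta-\vartheta_0|$.
\end{proof}

The same constant $b_n$ appears in Corollary \ref{cor:energy} and in
Proposition \ref{prop:h}(2). This forces the remainder $R$ to be small.

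\begin{proposition}\label{prop:R}
We have $\EE|\nabla R|^2\le CN^{-1}$ and $\EE R^2\le CN^{-2}$. Both
$\EE H^2$ and $\sigma^2$ equal $s_n/N+O(N^{-2})$.
\end{proposition}

\begin{proof}
By \eqref{eq:hajek} and the projection property,
$\EE\ip{\nabla W}{\nabla h_i}=\EE|\nabla h_i|^2$. Thus
\[
 \EE|\nabla R|^2=\EE|\nabla W|^2-N\,\EE|\nabla h_1|^2
 +N(N-1)\,\EE\ip{\nabla h_1}{\nabla h_2}.
\]
The first two terms cancel up to $O(N^{-1})$, and the third is $O(N^{-1})$
by Lemma \ref{lem:rows}(1). Then \eqref{eq:poincare} gives
$\EE R^2=O(N^{-2})$.

Lemma \ref{lem:rows}(1) also gives $\EE h_1h_2=O(N^{-4})$, so
$\EE H^2=N\EE h_1^2+O(N^{-2})$. By \eqref{eq:hajek},
$\sigma^2=2N\EE h_1^2-\EE H^2+\EE R^2$. Now apply Proposition
\ref{prop:h}(1).
\end{proof}

To apply Stein's method, set
\[
 \phi_i=(-L)^{-1}h_i,\quad\Phi=\sum_i\phi_i,\quad
 V_{ij}=\ip{\nabla\phi_i}{\nabla h_j},\quad V=\ip{\nabla\Phi}{\nabla H}.
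\]
Then $V=\sum_{i,j}V_{ij}$, and for every $C^1$ function $g$,
\begin{equation}\label{eq:ibp}
 \EE[Hg(H)]=\EE[Vg'(H)].
\end{equation}

\begin{proposition}\label{prop:V}
We have $\|V_{12}\|_2\le CN^{-3}$, $\|V/\sigma^2-1\|_2\le CN^{-1/2}$ and
$\|H\|_6\le CN^{-1/2}$.
\end{proposition}

\begin{proof}
By \eqref{eq:riesz} and Proposition \ref{prop:h}(3),
$\|\nabla\phi_i\|_r\le C_rN^{-3/2}$. So $\|V_{ii}\|_r\le C_rN^{-2}$. Since
conditioning on $t_i$ commutes with $L$, $\phi_i$ is a function of $t_i$.
For $i\ne j$, \eqref{eq:gradt} therefore gives
\[
 |V_{ij}|=|\nabla\phi_i|\,|\nabla h_j|\,
 \frac{|P_{ij}|}{\sqrt{t_i(1-t_i)}}\,\frac{|P_{ij}|}{\sqrt{t_j(1-t_j)}} .
\]
By \eqref{eq:peel}, each fraction has the law of the absolute value of a
coordinate on $S^{N-2}$, whose $L^r$ norm is at most $C_rN^{-1/2}$.
H\"older's inequality yields $\|V_{ij}\|_r\le C_rN^{-3}$.

The function $V_{ij}$ is $\{i,j\}$-local. Apply Lemma \ref{lem:BL} with
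$D=2$ to the diagonal terms and with $D=4N$ to the others:
\[
 \var V\le C\bigl(N\cdot N^{-4}+N\cdot N^2\cdot N^{-6}\bigr)=O(N^{-3}).
\]
Since $\EE V=\EE H^2=\sigma^2+O(N^{-2})$ and $\sigma^2\ge c/N$, the second
claim follows. For the third, \eqref{eq:ibp} gives
$\EE H^6=5\,\EE[VH^4]\le5\|V\|_3\|H\|_6^4$, and $\|V\|_3\le C/N$ by the
triangle inequality.
\end{proof}

These estimates suffice for the upper bound. The next two propositions
provide the skewness term needed for the lower bound.

\begin{proposition}\label{prop:twopoint}
$\EE[(W-1)h_1h_2]=(1-1/n)s_n^2N^{-4}+O(N^{-5})$.
\end{proposition}

\begin{proof}
Let $\alpha_k$, $\beta_k$ and $\lambda_k$ be the coefficients of $h$ in the
orthonormal bases $(J_k^1)$, $(J_k^0)$ and $(J_k)$ respectively. Each of
the three sequences has $\ell_2$ norm $O(N^{-1})$, by Proposition
\ref{prop:h}(3) and the bound $\EE A_\eps^2\le C$. Also
$\lambda_0=\lambda_1=0$, so Lemma \ref{lem:lancaster} gives
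\begin{equation}\label{eq:hh}
 \EE h_1h_2=3\lambda_2^2N^{-2}+O(N^{-5}).
\end{equation}

The number $\EE[Wh_1h_2]$ is the average of $\EE^I[h_1h_2]$ over all $I$.
The proportions of sets $I$ with $(\eps,\delta)=(1,1)$ and $(0,0)$ are
$p^2-\frac{pq}{N-1}$ and $q^2-\frac{pq}{N-1}$. Each mixed case has
proportion $\omega=pq+\frac{pq}{N-1}$. By Lemma \ref{lem:lancaster},
$\EE[Wh_1h_2]=\sum_{k\ge0}M_k$, where
\[
 M_k=(-1)^k\frac{(\frac12)_k}{(\frac N2)_k}\Bigl[(p\alpha_k+q\beta_k)^2
 -\frac{pq}{N-1}(\alpha_k-\beta_k)^2+2\omega(\gamma_k-1)\alpha_k\beta_k\Bigr].
\]
For $k\ge3$ we have $|\rho_k^{\eps\delta}|\le|\rho_3^{\eps\delta}|\le CN^{-3}$,
so these terms contribute $O(N^{-5})$ in total. For $k\le2$ we have
$\gamma_k=1+O(1/n)$, and hence $\omega(\gamma_k-1)=O(N^{-1})$.

\emph{The term $k=0$.} Here $\gamma_0=1$ and
$p\alpha_0+q\beta_0=\EE h_1^2$. From the moments computed in the proof of
Proposition \ref{prop:h},
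\[
 \alpha_0-\beta_0=\EE[(pA_1+qA_0)(A_1-A_0)]=\frac{b_n-b_m}{Ny_N}
 =\frac{s_n}{nN}\bigl(1+O(p)\bigr).
\]
Since $\frac{pq}{N-1}=nN^{-2}(1+O(p))$, we get
$M_0=(1-1/n)s_n^2N^{-4}+O(N^{-5})$.

\emph{The term $k=1$.} The law $\mathrm{Beta}(\frac{n+1}2,\frac m2)$ has
mean $\bar t=\frac{n+1}{N+1}$ and variance
$\frac{2(n+1)m}{(N+1)^2(N+3)}$. Under this law the covariance of $h(t)$ and
$t$ is
\[
 \frac{py_n}{y_N}\Bigl(\frac{n+2}{N+2}-\bar t\Bigr)
 +\frac q{y_N}\Bigl(\frac{n+1}{N+2}-\bar t\Bigr)
 =\frac{q(b_n-1)}{(N+1)(N+2)y_N}.
\]
This and the symmetric computation give
\[
 \alpha_1=\zeta\,\frac{q(b_n-1)}{\sqrt{(n+1)m}},\quad
 \beta_1=-\zeta\,\frac{p(b_m-1)}{\sqrt{(m+1)n}},\quad
 \zeta=\frac{\sqrt{(N+3)/2}}{(N+2)y_N}.
\]
So $\alpha_1=O(N^{-1}n^{-1/2})$ and $\beta_1=O(N^{-2}n^{1/2})$. Since
$(b_j-1)\sqrt{j/(j+1)}=-\frac12+O(1/j)$, we also have
\[
 p\alpha_1+q\beta_1=\zeta pq(nm)^{-1/2}\,O(1/n)=O(N^{-2}).
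\]
Each term in the bracket is thus $O(N^{-4})$, and $M_1=O(N^{-5})$.

\emph{The term $k=2$.} Let $t$ have the law $\mathrm{Beta}(a,b)$ with
$a,b\ge\frac12$. By Rodrigues' formula and two integrations by parts, the
coefficient of $h$ on the orthonormal polynomial of degree two is
\[
 \frac{\EE[t^2(1-t)^2h''(t)]}
 {\bigl(2(a+b+1)(a+b+2)\,\EE[t^2(1-t)^2]\bigr)^{1/2}} .
\]
The function $-t^2(1-t)^2h''(t)$ is a positive combination of
$t^{1/2}(1-t)^2$ and $t^2(1-t)^{1/2}$. Replacing $a$ by $a+\frac12$
multiplies each Beta moment involved by $1+O(1/a)$, by Stirling's formula,
and similarly for $b$. Hence $\alpha_2=\lambda_2(1+O(1/n))$ and
$\beta_2=\lambda_2(1+O(1/m))$. It follows that
$p\alpha_2+q\beta_2=\lambda_2+O(N^{-2})$, and so
$M_2=3\lambda_2^2N^{-2}+O(N^{-5})$.

Summing the $M_k$ and subtracting \eqref{eq:hh} completes the proof.
\end{proof}

\begin{proposition}\label{prop:skew}
$\EE H^3+3\,\EE[RH^2]=\kappa_nN^{-2}+O(N^{-5/2})$.
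\end{proposition}

\begin{proof}
Lemma \ref{lem:rows}(1) gives $\EE h_1^2h_2=O(N^{-5})$. By integration by
parts, Lemma \ref{lem:rows}(2) and Proposition \ref{prop:V},
\[
 \EE h_1h_2h_3=\EE\ip{\nabla\phi_1}{\nabla(h_2h_3)}=2\,\EE[V_{12}h_3]
 =O(N^{-11/2}).
\]
Thus $\EE H^3=N\EE h_1^3+O(N^{-5/2})$. By \eqref{eq:hajek} and Proposition
\ref{prop:twopoint},
\[
 \EE[(W-1)H^2]=N\EE h_1^3+(1-1/n)s_n^2N^{-2}+O(N^{-3}).
\]
The quantity in the statement equals $3\,\EE[(W-1)H^2]-2\,\EE H^3$, and
Proposition \ref{prop:h}(1) gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Estimate \eqref{eq:mainvar} is part of Proposition \ref{prop:R}. Put
\[
 T=H/\sigma,\qquad S=R/\sigma,\qquad\Delta=V/\sigma^2-1,
\]
so that $F:=F_{N,n}=T+S$. Both $T$ and $S$ have mean zero. By Propositions
\ref{prop:R} and \ref{prop:V},
\begin{equation}\label{eq:sizes}
 \|S\|_2+\|\Delta\|_2\le CN^{-1/2},\qquad\|T\|_6\le C .
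\end{equation}

\emph{Upper bound.} By \eqref{eq:poincare},
$\EE|\nabla\Phi|^2=\EE[H(-L)^{-1}H]\le CN^{-1}\EE H^2=O(N^{-2})$. Lemma
\ref{lem:stein} now gives
\[
 d_{TV}(F,\NN)\le2\|\Delta\|_2+\frac2{\sigma^2}\|\nabla\Phi\|_2\|\nabla R\|_2
 +2\|S\|_2\le\frac C{\sqrt N}.
\]

\emph{Lower bound.} Let $\psi(u)=\EE\sin(uT)$ for $0\le u\le1$. By
\eqref{eq:ibp} and \eqref{eq:sizes},
$\EE T^3=2\,\EE[\Delta T]=O(N^{-1/2})$ and
\[
 \psi'(u)=-u\,\EE[(1+\Delta)\sin(uT)]
 =-u\psi(u)-\frac{u^2}2\,\EE T^3+O(u^4N^{-1/2}).
\]
Since $\psi(0)=0$, it follows that
$\psi(u)=-\frac{u^3}6\EE T^3+O(u^5N^{-1/2})$. By Taylor's formula, the
bound $|\cos x-1+x^2/2|\le|x|^3$ and \eqref{eq:sizes},
\begin{align*}
 \EE\sin(uF)&=\psi(u)+u\,\EE[S\cos(uT)]+O(N^{-1})\\
 &=-\frac{u^3}6\bigl(\EE T^3+3\,\EE[ST^2]\bigr)+O(u^4N^{-1/2}+N^{-1}).
\end{align*}
Propositions \ref{prop:R} and \ref{prop:skew} turn this into
\[
 \EE\sin(uF)=-\frac{\kappa_nu^3}{6s_n^{3/2}\sqrt N}+O(u^4N^{-1/2}+N^{-1}).
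\]
By Lemma \ref{lem:kappa}, we can fix a small absolute constant $u_0>0$ so
that, for $N$ larger than an absolute constant, $\EE\sin(uF)$ has constant
sign and modulus at least $cN^{-1/2}$ on $[u_0,2u_0]$. Fix a smooth
probability density $g$ supported in this interval, and put
$f(x)=\int\sin(ux)g(u)\,du$. This is an odd Schwartz function that does not
depend on $N$ or $n$. Hence
\[
 \frac c{\sqrt N}\le|\EE f(F)|=|\EE f(F)-\EE f(\NN)|
 \le d_K(F,\NN)\int_\R|f'(x)|\,dx ,
\]
which is the lower bound in \eqref{eq:main}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{APS} R. Adamczak, P. Pivovarov and P. Simanjuntak, \emph{Limit
theorems for the volumes of small codimensional random sections of
$\ell_p^n$-balls}, Ann. Probab. \textbf{52} (2024), 93--126.

\bibitem{AGPT} D. Alonso-Guti\'errez, J. Prochno and C. Th\"ale,
\emph{Gaussian fluctuations for high-dimensional random projections of
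$\ell_p^n$-balls}, Bernoulli \textbf{25} (2019), 3139--3174.

\bibitem{BGL} D. Bakry, I. Gentil and M. Ledoux, \emph{Analysis and
geometry of Markov diffusion operators}, Springer, 2014.

\bibitem{BCLM} F. Barthe, D. Cordero-Erausquin, M. Ledoux and B. Maurey,
\emph{Correlation and Brascamp--Lieb inequalities for Markov semigroups},
Int. Math. Res. Not. (2011); arXiv:0907.2858.

\bibitem{CLL} E. Carlen, E. Lieb and M. Loss, \emph{A sharp analog of
Young's inequality on $S^N$ and related entropy inequalities}, J. Geom.
Anal. \textbf{14} (2004), 487--520.

\bibitem{Hajek} J. H\'ajek, \emph{Asymptotic normality of simple linear
rank statistics under alternatives}, Ann. Math. Statist. \textbf{39}
(1968), 325--346.

\bibitem{JP} S. G. G. Johnston and J. Prochno, \emph{Berry--Esseen bounds
for random projections of $\ell_p^n$-balls}, arXiv:1911.00695.

\bibitem{KLZ} Z. Kabluchko, A. Litvak and D. Zaporozhets, \emph{Mean width
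of regular polytopes and expected maxima of correlated Gaussian variables},
J. Math. Sci. \textbf{225} (2017), 770--787.

\bibitem{KPT} Z. Kabluchko, J. Prochno and C. Th\"ale,
\emph{High-dimensional limit theorems for random vectors in
$\ell_p^n$-balls}, Commun. Contemp. Math. \textbf{21} (2019);
arXiv:1709.09470.

\bibitem{Lancaster} H. O. Lancaster, \emph{The structure of bivariate
distributions}, Ann. Math. Statist. \textbf{29} (1958), 719--736.

\bibitem{McMullen} P. McMullen, \emph{Volumes of projections of unit
cubes}, Bull. London Math. Soc. \textbf{16} (1984), 278--280.

\bibitem{Meckes} E. Meckes, \emph{On the approximate normality of
eigenfunctions of the Laplacian}, Trans. Amer. Math. Soc. \textbf{361}
(2009), 5377--5399.

\bibitem{Muller} C. M\"uller, \emph{Spherical harmonics}, Lecture Notes in
Math. \textbf{17}, Springer, 1966.

\bibitem{NP} I. Nourdin and G. Peccati, \emph{Normal approximations with
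Malliavin calculus}, Cambridge University Press, 2012.

\bibitem{PPZ} G. Paouris, P. Pivovarov and J. Zinn, \emph{A central limit
theorem for projections of the cube}, Probab. Theory Related Fields
\textbf{159} (2014), 701--719; arXiv:1210.7012.

\bibitem{PTT} J. Prochno, C. Th\"ale and P. Tuchel, \emph{Limit theorems
for the volume of random projections and sections of $\ell_p^N$-balls},
arXiv:2412.16054.

\end{thebibliography}

\end{document}
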